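\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mcP}{\mathcal P}
\DeclareMathOperator{\Homeo}{Homeo}

\title[An obstruction to orbit equivalence for solvable groups]{An obstruction to piecewise continuous orbit equivalence for solvable groups, via Gaussian isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

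\begin{document}

\begin{abstract}
We construct a finitely generated solvable group $G$ with the following property. If a free action of $G$ on the Cantor space is orbit equivalent to a minimal homeomorphism, or to an AF relation, then the orbit cocycle of some generator cannot be made continuous by cutting the space into finitely many pieces. The proof rests on a geometric fact: among any $M$ partitions of the Cayley graph of $G$ into uniformly bounded pieces, at least $cM^{1/2-\varepsilon}$ cut one and the same edge. This also rules out orthogonal marker constructions with bounded overlap for $G$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is the Cantor space and groups act on it by homeomorphisms. Two actions are \emph{orbit equivalent} when some homeomorphism of $X$ carries the orbits of the first onto the orbits of the second. For minimal actions of $\Z$, this relation is described by the following classification theorem.

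\begin{theorem*}[Giordano--Putnam--Skau \cite{GPS95}]
Two minimal homeomorphisms of $X$ are orbit equivalent if and only if some homeomorphism of $X$ maps the set of invariant Borel probability measures of the first onto that of the second.
\end{theorem*}

Melleray and Robert \cite{MR} gave an elementary proof by way of Krieger's \emph{ample groups} \cite{Kr}, the locally finite groups which induce AF equivalence relations. Giordano, Matui, Putnam and Skau \cite{GMPS} extended the theorem to minimal actions of $\Z^d$. The central question in the subject is whether it extends to free minimal actions of all countable amenable groups, as the theorem of Ornstein and Weiss \cite{OW} suggests. Glasner and Liu \cite{GL} recently showed that any such action has the same invariant probability measures as some minimal homeomorphism. What remains is therefore to decide whether the action is orbit equivalent to that homeomorphism.

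The proofs in \cite{MR} and \cite{GMPS} apply an absorption theorem (see \cite{GPS04}, \cite{Ma}) finitely many times, and each application modifies an equivalence relation along a closed set. In \cite[Section 5.1]{MR}, for instance, an ample group is enlarged by an involution which, outside a closed set, agrees locally with elements of the group. This motivates the following regularity condition. Given a subgroup $\Lambda$ of $\Homeo(X)$, say that $\gamma\in\Homeo(X)$ is \emph{piecewise in} $\Lambda$ if $X$ is a finite union of sets on each of which $\gamma$ agrees locally with elements of $\Lambda$. No regularity is required of these sets.

When $\Lambda$ is generated by a minimal homeomorphism $\varphi$, the condition says that the cocycle $n\colon X\to\Z$ defined by $\gamma(x)=\varphi^{n(x)}(x)$ is continuous on each of finitely many sets covering $X$. Two sets suffice for a strong orbit equivalence. Countably many sets always suffice, because the level sets of $n$ are closed.

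Our main result is that orbit equivalences with this regularity do not exist for solvable groups in general.

\begin{thmA}
There is a torsion-free solvable group $G$ of derived length at most $3$, with a finite generating set $S$, which has the following property. Let $G$ act freely on $X$, and let $\Lambda$ be an ample group or the group generated by a minimal homeomorphism. Then for every $h\in\Homeo(X)$ there is $s\in S$ such that $hsh^{-1}$ is not piecewise in $\Lambda$.
\end{thmA}

Combined with \cite{GL}, this shows that invariant measures do not classify free minimal actions of solvable groups up to orbit equivalence with piecewise continuous cocycles.

\begin{corC}
Let $\Gamma$ be a countable amenable group containing $G$. Every free minimal action of $\Gamma$ on $X$ has the same invariant probability measures as some minimal homeomorphism. However, it admits no orbit equivalence with a minimal homeomorphism for which the cocycles of all elements of $\Gamma$ are piecewise continuous.
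\end{corC}

These results stop short of answering the central question. We do not decide whether the free minimal actions of $G$ are orbit equivalent to $\Z$-actions through more irregular cocycles. What we prove is that either the classification theorem fails for $G$, or every orbit equivalence witnessing it needs infinitely many pieces.

The obstruction is geometric. Call a partition of a Cayley graph \emph{bounded} if its pieces have uniformly bounded diameter, and say that it \emph{cuts} an edge if the two endpoints lie in different pieces.

\begin{thmB}
For every $d\ge 9$ there are a finitely generated torsion-free central extension $G$ of $\Z\wr\Z^d$, a Cayley graph of $G$ and a constant $c>0$ with the following property. For every $M\geq 1$ and any $M$ bounded partitions of $G$, some edge is cut by at least $cM^{\frac12-\frac4d}$ of them.
\end{thmB}

This is not a consequence of infinite asymptotic dimension. The quotient $\Z\wr\Z^d$ has infinite asymptotic dimension, yet it has arbitrarily many bounded partitions no two of which cut a common edge (Example \ref{e:wreath}).

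Theorem B also bears on Weiss's question \cite{W} of whether Borel actions of amenable groups are hyperfinite. The orthogonal marker construction of Gao and Jackson \cite{GJ} produces bounded partitions of which only boundedly many have a boundary near any given point. Their method lies behind the subsequent progress on that question, including \cite{CJMST} and \cite{GMRS}, and the authors of \cite{GMRS} show that their own hypotheses cannot be weakened by their argument. Theorem B shows that for a solvable group such partitions may fail to exist at all, even with no measurability requirement. We know of no earlier example of an amenable group with this property.

Here is the idea of the proof. Restrict $M$ bounded partitions to a subgroup isomorphic to $\Z^M$. A fixed point argument gives a unit cube with two corners separated by half of the partitions. There are exponentially many diagonal directions, so some of them have word length at least of order $M$, and the pigeonhole principle gives only a constant number of cuts on a single edge. We show that $M^3$ well-chosen directions already suffice to find two points separated by about $\sqrt M$ of the partitions. So few directions can all be given word length much smaller than $\sqrt M$, in the centre of a solvable group.

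Several ingredients are borrowed. The scale $\sqrt M$ is that of the spherical cubes of Kindler, O'Donnell, Rao and Wigderson \cite{KORW} (see also \cite{AK}). The rotation argument in Lemma \ref{l:gauss} is that of Kindler and O'Donnell \cite{KO}. The random choice of directions follows Alon and Roichman \cite{AR}. The group is a variant of Hall's centre-by-metabelian groups \cite{Ha}. The derivation used in Section \ref{s:cocycles} is a form of the oscillation rank of Kechris and Louveau \cite{KL}.

The paper is organized as follows. Section \ref{s:background} fixes terminology and describes the relations induced by ample groups and minimal homeomorphisms. Section \ref{s:cocycles} turns piecewise continuous cocycles into partitions with bounded overlap. Section \ref{s:walls} contains the isoperimetric estimate, which is the core of the argument. In Section \ref{s:group} we build $G$ and prove Theorem B. The last section deduces Theorem A and Corollary C.

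\section{Background and terminology}\label{s:background}

\subsection{Full groups and piecewise continuity}
For a subgroup $\Lambda$ of $\Homeo(X)$, we write $R_\Lambda$ for its orbit equivalence relation. The group $\Lambda$ is \emph{full} if it contains every homeomorphism which agrees locally with elements of $\Lambda$. It is \emph{ample} if it is full, countable and locally finite, and each of its elements has a clopen set of fixed points.

\begin{defn}
A function from a topological space $Y$ to a discrete set is \emph{$k$-continuous} if $Y$ is the union of $k$ subsets on each of which the function is locally constant for the induced topology. It is \emph{piecewise continuous} if it is $k$-continuous for some $k$.
\end{defn}

\begin{defn}
A homeomorphism $\gamma$ of $X$ is \emph{piecewise in $\Lambda$} if one can write $X=A_1\cup\dots\cup A_k$ in such a way that, for every $i$ and every $x\in A_i$, there are a neighbourhood $W$ of $x$ and $\lambda\in\Lambda$ with $\gamma=\lambda$ on $W\cap A_i$.
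\end{defn}

The case $k=1$ describes the topological full group of $\Lambda$. In general, the graph of such a $\gamma$ is contained in $R_\Lambda$.

\subsection{Filtrations}
\begin{defn}
A \emph{filtration} of an equivalence relation $R$ on $X$ is an increasing sequence $(R_N)_{N\in\N}$ of equivalence relations with union $R$, such that each $R_N$ is closed in $X\times X$ and has classes of bounded finite cardinality. If $\gamma$ is a homeomorphism whose graph is contained in $R$, its \emph{level function} is
\[\ell_\gamma(x)=\min\{N \colon (x,\gamma(x))\in R_N\}.\]
\end{defn}

\begin{lemma}\label{l:filtration}
Let $\Lambda$ be an ample group or the group generated by a minimal homeomorphism. Then $R_\Lambda$ has a filtration for which $\ell_\gamma$ is piecewise continuous whenever $\gamma$ is piecewise in $\Lambda$.
\end{lemma}

\begin{proof}
We first find a filtration such that, for each $\lambda\in\Lambda$, the function $\ell_\lambda$ is locally constant outside a finite set.

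If $\Lambda$ is ample, write it as an increasing union of finite subgroups $\Lambda_N$ and let $R_N=R_{\Lambda_N}$. The set $\{\ell_\lambda\le N\}$ is the union of the fixed point sets of the elements $\mu^{-1}\lambda$ for $\mu\in\Lambda_N$, so it is clopen. Hence $\ell_\lambda$ is continuous.

Suppose that $\Lambda$ is generated by a minimal homeomorphism $\varphi$. Fix $y\in X$ and a decreasing sequence of clopen sets $V_N$ with intersection $\{y\}$. Let $F_N$ be the closed set $(X\setminus V_N)\cup\{y\}$, and let $R_N$ be the equivalence relation generated by the pairs $(x,\varphi(x))$ with $x\in F_N$. Since $\varphi$ has no periodic point, for $j\geq 1$ we have
\begin{equation}\label{eq:segments}
(x,\varphi^j(x))\in R_N \iff x,\varphi(x),\dots,\varphi^{j-1}(x)\in F_N .
\end{equation}
By minimality and compactness, every orbit visits $V_N$ with gaps bounded by some integer $m$. It visits $y$ at most once, so the $R_N$-classes are orbit segments with at most $2m$ points. It then follows from \eqref{eq:segments} that $R_N$ is closed. The sets $F_N$ increase to $X$, so $(R_N)$ is a filtration of $R_\Lambda$.

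The function $\ell_\varphi(x)=\min\{N\colon x\in F_N\}$ is locally constant outside $\{y\}$. For $j\ge1$ we have $\ell_{\varphi^j}=\max_{0\le i<j}\ell_\varphi\circ\varphi^i$ and $\ell_{\varphi^{-j}}=\ell_{\varphi^j}\circ\varphi^{-j}$. So each $\ell_\lambda$ is locally constant outside a finite set.

Now let $\gamma$ be piecewise in $\Lambda$, as witnessed by $A_1,\dots,A_k$. Let $A_i'$ be the set of points of $A_i$ at which the restriction of $\ell_\gamma$ to $A_i$ is not locally constant. On a relative neighbourhood of any point of $A_i$, this restriction coincides with some $\ell_\lambda$, so that neighbourhood contains only finitely many points of $A_i'$. Thus $A_i'$ is discrete. Consequently $\ell_\gamma$ is locally constant on $A_i'$ and on $A_i\setminus A_i'$, and it is $2k$-continuous.
\end{proof}

\subsection{Partitions of Cayley graphs}
Let $G$ be a group with a finite symmetric generating set $S$. The edges of its Cayley graph are the pairs $\{g,gs\}$ with $g\in G$ and $s\in S$. Word lengths, distances and diameters refer to this graph.

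\begin{defn}
The \emph{overlap} of a family $(\mcP_n)$ of partitions of $G$ is the supremum, over all edges, of the number of indices $n$ such that $\mcP_n$ cuts that edge.
\end{defn}

\begin{example}\label{e:wreath}
View an element of $\Z\wr\Z^d$ as a pair $(f,p)$, where $f\colon\Z^d\to\Z$ is finitely supported and $p\in\Z^d$. A standard generator changes either $f(p)$ or one coordinate of $p$ by $\pm1$.

Fix $M$ and $0\le n<M$. Tile $\Z$ by the intervals $n+Mj+\{0,\dots,M-1\}$, $j\in\Z$, and tile $\Z^d$ by the products of these intervals. Put $(f,p)$ and $(f',p')$ in the same piece of $\mcP_n$ when $p$ and $p'$ lie in the same cube $Q$, the functions $f$ and $f'$ agree outside $Q$, and $f(q)$ and $f'(q)$ lie in the same interval for each $q\in Q$. These $M$ partitions are bounded, and each edge is cut by exactly one of them.
\end{example}

\section{From cocycles to partitions}\label{s:cocycles}

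In this section $G$ is a group with a finite symmetric generating set $S$, acting freely on $X$. We fix a filtration $(R_N)$ of an equivalence relation containing $R_G$.

\begin{nota}
Let $E=X\times S$, a compact zero-dimensional metrizable space. Define $\ell\colon E\to\N$ by $\ell(x,s)=\ell_s(x)$. The sets $E_N=\{\ell\le N\}$ are closed.

Put $D_0=E$. Let $D_{i+1}$ be the set of $e\in D_i$ such that $\ell$ is unbounded on $W\cap D_i$ for every neighbourhood $W$ of $e$. The sets $D_i$ are closed and decreasing.
\end{nota}

\begin{lemma}\label{l:derivation}
If $\ell$ is $k$-continuous, then $D_k=\emptyset$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_k$ witness that $\ell$ is $k$-continuous, and suppose that there is $e_0\in D_k$. We choose points $e_i\in D_{k-i}$, indices $j_i$ and open sets $W_0\supseteq\dots\supseteq W_k$ as follows.

Given $e_i$, pick $j_i$ with $e_i\in A_{j_i}$. Then pick an open neighbourhood $W_i$ of $e_i$, contained in $W_{i-1}$ if $i\geq1$, such that $\ell$ is constant on $W_i\cap A_{j_i}$. If $i<k$, the definition of $D_{k-i}$ provides $e_{i+1}\in W_i\cap D_{k-i-1}$ with $\ell(e_{i+1})>\ell(e_i)$.

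For $i<i'$ we have $e_{i'}\in W_i$ and $\ell(e_{i'})>\ell(e_i)$, so $e_{i'}\notin A_{j_i}$. The $k+1$ indices $j_0,\dots,j_k$ are therefore distinct, which is impossible.
\end{proof}

For $U\subseteq E$, denote by $\sim_U$ the equivalence relation on $X$ generated by the pairs $(x,sx)$ with $(x,s)\in U$. The next lemma is where freeness at every point is needed.

\begin{lemma}\label{l:thickening}
For every $N$ there is a clopen set $U\supseteq E_N$ such that the classes of $\sim_U$ have bounded finite cardinality.
\end{lemma}

\begin{proof}
Let $m$ bound the cardinalities of the $R_N$-classes, and let $(U_j)$ be a decreasing sequence of clopen sets with intersection $E_N$. Suppose that every $\sim_{U_j}$ has a class with more than $m$ points.

For each $j$ we can then find a tree on $m+1$ points $g_0x_j,\dots,g_mx_j$, where $g_0=1$ and the $g_i$ are distinct elements of length at most $m$, such that each edge of the tree joins some $g_ix_j$ to $sg_ix_j$ with $(g_ix_j,s)\in U_j$. There are finitely many possibilities for the $g_i$ and for the labelled tree. Passing to a subsequence, we may assume that they do not depend on $j$ and that $x_j$ converges to some $x$.

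Each edge of the tree then gives a pair $(g_ix,s)\in E_N$. So $g_0x,\dots,g_mx$ lie in a single $R_N$-class. These points are distinct because the action is free, which contradicts the choice of $m$.
\end{proof}

\begin{prop}\label{p:partitions}
If $D_k=\emptyset$ for some $k\geq 1$, then $G$ has an infinite sequence of bounded partitions with overlap at most $k-1$.
\end{prop}

\begin{proof}
We build clopen sets $U_n\subseteq E$ such that each $\sim_{U_n}$ has classes of bounded cardinality. Write $B_I=E\setminus\bigcup_{n\in I}U_n$ for a finite set $I$ of indices. We ensure that
\begin{equation}\label{eq:depth}
B_I\cap D_{k-|I|}=\emptyset\qquad\text{whenever } |I|\le k .
\end{equation}
For $I=\emptyset$ this is our assumption.

Suppose that $U_0,\dots,U_{n-1}$ have been chosen, and let $I\subseteq\{0,\dots,n-1\}$ with $|I|<k$. The compact set $B_I\cap D_{k-|I|-1}$ does not meet $D_{k-|I|}$. So $\ell$ is locally bounded on it, hence bounded. Choose $N$ larger than all these finitely many bounds, and let $U_n\supseteq E_N$ be given by Lemma \ref{l:thickening}. Then \eqref{eq:depth} holds for every $I\cup\{n\}$, and the construction continues.

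Taking $|I|=k$ in \eqref{eq:depth}, we see that each point of $E$ lies outside at most $k-1$ of the sets $U_n$.

Fix $x_0\in X$. The map $g\mapsto g^{-1}x_0$ is a bijection from $G$ onto the orbit of $x_0$, and it sends the edge $\{g,gs\}$ to $\{x,s^{-1}x\}$, where $x=g^{-1}x_0$. Let $\mcP_n$ be the partition of $G$ obtained by pulling back $\sim_{U_n}$. Its pieces are connected and have bounded cardinality, so it is bounded. If $\mcP_n$ cuts $\{g,gs\}$, then $(g^{-1}x_0,s^{-1})\notin U_n$. This happens for at most $k-1$ values of $n$.
\end{proof}

\section{Walls in $\Z^M$}\label{s:walls}

\begin{defn}
A \emph{system of walls} in $\Z^M$ is a tuple of functions $f_1,\dots,f_M\colon\Z^M\to\{0,1\}$ for which there is $r>0$ such that, for every $n$,
\[f_n(a)=1\ \text{ if } a_n\ge r,\qquad f_n(a)=0\ \text{ if } a_n\le -r .\]
\end{defn}

We aim to prove the following statement. It is essential that the vectors do not depend on the walls, and in particular not on $r$.

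\begin{prop}\label{p:walls}
There is an integer $M_0\geq 2$ such that, for every $M\ge M_0$, one can find $v_1,\dots,v_{M^3}\in\Z^M$ with the following property. For every system of walls in $\Z^M$, there are $a\in\Z^M$ and $j\le M^3$ such that
\[\left|\{n\colon f_n(a)\ne f_n(a+v_j)\}\right|\ \ge\ \frac{\sqrt M}{4800}.\]
\end{prop}

We first prove an averaged version in which the step is drawn from a discrete Gaussian distribution. Then we replace that distribution by a small sample.

\begin{nota}
We write $|\cdot|$ for the Euclidean norm on $\R^M$, and $\lfloor\cdot\rfloor$ for the coordinatewise integer part. For a probability measure $\mu$ on $\Z^M$ and real-valued $\phi,\psi\in\ell^2(\Z^M)$, set
\[Q_\mu(\phi,\psi)=\sum_{a,v\in\Z^M}\phi(a)\,\mu(v)\,\psi(a+v),\qquad \hat\mu(t)=\sum_{v\in\Z^M}\mu(v)e^{i\langle t,v\rangle}.\]
For $M\ge2$, put $\eta=1/M$, and let $\nu$ be the probability measure on $\Z^M$ proportional to
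\[q(v)=\exp\left(-\frac{(1-\eta)|v|^2}{2M^2}\right).\]
\end{nota}

\subsection{A Gaussian estimate}
We use the Poincar\'e--Miranda theorem (see \cite{Ku}) in the following form. Let $p\colon[-R,R]^M\to\R^M$ be continuous, and assume that for each $n$ we have $p_n\le\frac12$ on the face $\{z_n=-R\}$ and $p_n\ge\frac12$ on the face $\{z_n=R\}$. Then $p$ takes the value $(\frac12,\dots,\frac12)$.

\begin{lemma}\label{l:gauss}
Let $M\ge 2$ and let $f_1,\dots,f_M$ be a system of walls in $\Z^M$. There is a function $u\colon\Z^M\to[0,\infty)$ with $\|u\|_2=1$ such that, for every $n$,
\[Q_\nu\big(uf_n,\,u(1-f_n)\big)\ \ge\ \frac1{2400\sqrt M}.\]
\end{lemma}

\begin{proof}
Let $T=\lceil\sqrt M\,\rceil$, $\theta=\pi/(2T)$ and $\rho=\cos\theta$. As $T\geq2$, we have $\frac12\le\rho<1$. Define $\sigma,\omega>0$ by
\[\sigma^2=\frac{\rho M^2}{1-\rho^2},\qquad \omega^2=(1+\rho)\sigma^2=\frac{\rho M^2}{1-\rho},\]
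and note that $\omega\ge M$. Let $\xi,\xi'$ be independent standard Gaussian vectors in $\R^M$.

\smallskip
\emph{Step 1: a point at which all the walls are balanced.}
For $z\in\R^M$, set
\[p_n(z)=\PP\big(f_n(\lfloor z+\sigma\xi\rfloor)=1\big).\]
This is the convolution of a bounded function with a Gaussian density, so it is continuous. Let $r$ be as in the definition of a system of walls, and let $R>r+1$. Then $p_n(z)\geq\frac12$ whenever $z_n=R$, and $p_n(z)\le\frac12$ whenever $z_n=-R$. By the Poincar\'e--Miranda theorem there is a point $z$ such that $p_n(z)=\frac12$ for all $n$. We fix such a $z$.

\smallskip
\emph{Step 2: rotation.}
For $0\le j\le T$, put
\[Y_j=z+\sigma\big(\xi\cos j\theta+\xi'\sin j\theta\big),\qquad y_j=\lfloor Y_j\rfloor .\]
By rotation invariance of the Gaussian distribution, the pairs $(Y_j,Y_{j+1})$ all have the same law. Moreover $Y_0=z+\sigma\xi$ and $Y_T=z+\sigma\xi'$ are independent. Hence the event $\{f_n(y_0)=1,\ f_n(y_T)=0\}$ has probability $\frac14$. On this event there is $j<T$ with $f_n(y_j)=1$ and $f_n(y_{j+1})=0$. Therefore
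\begin{equation}\label{eq:rotation}
\PP\big(f_n(y_0)=1,\ f_n(y_1)=0\big)\ \ge\ \frac1{4T}\ \ge\ \frac1{8\sqrt M}\qquad\text{for every } n .
\end{equation}

\smallskip
\emph{Step 3: the law of $(y_0,y_1)$.}
In each coordinate, $(Y_0-z,Y_1-z)$ is a centred Gaussian pair with variance $\sigma^2$ and correlation $\rho$. We have
\[|x|^2+|x'|^2-2\rho\langle x,x'\rangle=\rho|x'-x|^2+(1-\rho)(|x|^2+|x'|^2).\]
So the density of $(Y_0,Y_1)$ at $(x,x')$ equals
\[Z^{-M}\exp\left(-\frac{|x'-x|^2}{2M^2}-\frac{|x-z|^2}{2\omega^2}-\frac{|x'-z|^2}{2\omega^2}\right),\qquad\text{where } Z=2\pi\sigma^2\sqrt{1-\rho^2}.\]

For any vectors $\alpha,\alpha'$, the Cauchy--Schwarz inequality gives
\[|\alpha|^2\ge(1-\eta)|\alpha'|^2-\eta^{-1}|\alpha-\alpha'|^2 .\]
When $|\alpha-\alpha'|^2\le M$, the subtracted term is at most $M^2$. If $\lfloor x\rfloor=a$ and $\lfloor x'\rfloor=b$, we may apply this to the three pairs $(x'-x,\,b-a)$, $(x-z,\,a-z)$ and $(x'-z,\,b-z)$. Since $\omega\ge M$, each application costs a factor of at most $e^{1/2}$. Set
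\[w(a)=\exp\left(-\frac{(1-\eta)|a-z|^2}{2\omega^2}\right),\qquad u=\frac{w}{\|w\|_2}.\]
Integrating over a product of two unit cubes, we obtain
\begin{equation}\label{eq:domination}
\PP(y_0=a,\ y_1=b)\le e^{3/2}Z^{-M}\,w(a)\,q(b-a)\,w(b)=K\,u(a)\,\nu(b-a)\,u(b),
\end{equation}
where $K=e^{3/2}Z^{-M}\|q\|_1\|w\|_2^2$.

It remains to bound $K$ independently of $M$. For $\tau>0$ and $t\in\R$, comparison with an integral gives
\[\sum_{m\in\Z}e^{-(m-t)^2/2\tau^2}\le1+\sqrt{2\pi}\,\tau .\]
The right-hand side is at most $(1+\eta)\sqrt{2\pi}\,\tau$ when $\sqrt{2\pi}\,\tau\ge M$. We apply this in each coordinate, with $\tau=M/\sqrt{1-\eta}$ for $q$ and with $\tau=\omega/\sqrt{2(1-\eta)}$ for $w^2$. As $(1+\eta)^M\le e$ and $(1-\eta)^{-M/2}\le2$, we get
\[\|q\|_1\le 2e\,(\sqrt{2\pi}\,M)^M,\qquad \|w\|_2^2\le2e\,(\sqrt\pi\,\omega)^M .\]
From the definitions of $\sigma$ and $\omega$,
\[\frac{\sqrt{2\pi}\,M\cdot\sqrt\pi\,\omega}{Z}=\sqrt{\frac{1+\rho}{2\rho}} .\]
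Furthermore
\[\frac{1+\rho}{2\rho}=1+\frac{1-\rho}{2\rho}\le1+\frac{\theta^2}2\le1+\frac{\pi^2}{8M}.\]
Altogether $K\le 4e^{7/2}e^{\pi^2/16}<300$.

\smallskip
Finally, sum \eqref{eq:domination} over all pairs $(a,b)$ with $f_n(a)=1$ and $f_n(b)=0$. Together with \eqref{eq:rotation}, this yields $300\,Q_\nu(uf_n,u(1-f_n))\ge1/(8\sqrt M)$.
\end{proof}

\subsection{Choosing few directions}

\begin{lemma}\label{l:sample}
For every sufficiently large $M$ there are $v_1,\dots,v_{M^3}\in\Z^M$ whose empirical measure $\mu=M^{-3}\sum_j\delta_{v_j}$ satisfies
\[|Q_\mu(\phi,\psi)-Q_\nu(\phi,\psi)|\le M^{-3/4}\,\|\phi\|_2\|\psi\|_2\qquad\text{for all }\phi,\psi\in\ell^2(\Z^M).\]
\end{lemma}

\begin{proof}
Let $\varepsilon=M^{-3/4}$. By Plancherel's theorem it is enough to ensure that $|\hat\mu(t)-\hat\nu(t)|\le\varepsilon$ for all $t\in\R^M$. Choose the $v_j$ independently at random, with law $\nu$.

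Fix $t$. The real and imaginary parts of $\hat\mu(t)$ are averages of $M^3$ independent random variables with values in $[-1,1]$. By Hoeffding's inequality \cite{Ho}, each differs from its mean by more than $\varepsilon/4$ with probability at most $2\exp(-M^3\varepsilon^2/32)$. Consider the grid $2\pi M^{-7}\Z^M$, which has $M^{7M}$ points modulo $2\pi\Z^M$. The inequality $|\hat\mu-\hat\nu|\le\varepsilon/2$ holds on the whole grid, except with probability at most
\[4M^{7M}\exp(-M^{3/2}/32).\]
This tends to $0$ as $M\to\infty$.

The measure $\nu$ is a product measure, and the first absolute moment of each factor is at most $\sum_{m\in\Z}|m|\,e^{-m^2/4M^2}=O(M^2)$. Hence $\sum_v\nu(v)\|v\|_1\le M^4$ for large $M$. By Markov's inequality, $\sum_v\mu(v)\|v\|_1\le M^5$ with probability at least $1-1/M$. In that case $\hat\mu$ and $\hat\nu$ are both $M^5$-Lipschitz for the supremum norm on $\R^M$.

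For large $M$, some choice of the $v_j$ satisfies both conditions. Every $t$ is within $\pi M^{-7}$ of the grid for the supremum norm, so
\[|\hat\mu(t)-\hat\nu(t)|\le\frac\varepsilon2+2\pi M^{-2}\le\varepsilon .\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:walls}]
Choose $M_0$ so that, for all $M\ge M_0$, Lemma \ref{l:sample} applies and $M^{-3/4}\le1/(4800\sqrt M)$. Let $v_1,\dots,v_{M^3}$ and $\mu$ be given by that lemma.

Given a system of walls, take $u$ as in Lemma \ref{l:gauss}. Both $uf_n$ and $u(1-f_n)$ have norm at most $1$, so $Q_\mu(uf_n,u(1-f_n))\ge1/(4800\sqrt M)$ for every $n$. Summing over $n$ gives
\[\sum_{a,v}u(a)\,\mu(v)\,u(a+v)\ \left|\{n\colon f_n(a)=1,\ f_n(a+v)=0\}\right|\ \ge\ \frac{\sqrt M}{4800}.\]
The weights $u(a)\mu(v)u(a+v)$ are nonnegative, and their sum is at most $\|u\|_2^2=1$ by the Cauchy--Schwarz inequality. So the cardinality above is at least $\sqrt M/4800$ for some $a$ and some $v$ in the support of $\mu$.
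\end{proof}

\section{A central extension of a wreath product}\label{s:group}

We fix $d\ge9$, and build a group in whose centre all the vectors given by Proposition \ref{p:walls} are short.

\subsection{The construction}
Let $C=\bigoplus_{M\ge M_0}\Z^M$. For each $M\ge M_0$, form the list of $M^3+M$ elements of the summand $\Z^M$ consisting of the vectors $v_1,\dots,v_{M^3}$ of Proposition \ref{p:walls} and the standard basis. Concatenate these lists, in increasing order of $M$, into a sequence $(c_j)_{j\ge1}$. This sequence generates $C$. Since $\sum_{m\le M}(m^3+m)\le M^4$ for $M\geq2$, the list attached to $M$ only uses indices $j\le M^4$.

Choose a set $P\subset\Z^d\setminus\{0\}$ which contains exactly one of $p$ and $-p$ for each $p\ne0$. Enumerate it as $(p_j)_{j\ge1}$, in such a way that $\|p_j\|_1$ is nondecreasing. For every integer $m\geq1$, the cube $[-m,m]^d$ contains at least $m^d$ elements of $P$. Hence
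\begin{equation}\label{eq:norm}
\|p_j\|_1\le d\,\lceil j^{1/d}\rceil\le2d\,j^{1/d}.
\end{equation}
Define $\kappa\colon\Z^d\to C$ by $\kappa(p_j)=c_j$, and $\kappa=0$ outside $P$.

Let $L$ be the free abelian group with basis $(e_p)_{p\in\Z^d}$, and let $\beta\colon L\times L\to C$ be the bilinear map such that $\beta(e_p,e_{p'})=\kappa(p'-p)$. By bilinearity, the formula
\[(l,c)(l',c')=(l+l',\ c+c'+\beta(l,l'))\]
defines a group structure on $L\times C$. Call this group $H$. The subgroup $\{0\}\times C$, which we identify with $C$, is central in $H$, and
\[(l,0)(l',0)(l,0)^{-1}(l',0)^{-1}=\beta(l,l')-\beta(l',l)\in C .\]
The map $\beta$ is invariant under translation of the indices. So $\Z^d$ acts on $H$ by automorphisms, translating the indices in $L$ and fixing $C$ pointwise.

\begin{defn}
We let $G=H\rtimes\Z^d$. We let $S$ consist of $x=(e_0,0)$, the standard basis of $\Z^d$, and the inverses of these elements.
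\end{defn}

The subgroup $C$ is central in $G$, and $G/C$ is isomorphic to $\Z\wr\Z^d$. Thus $G$ is torsion-free and solvable, of derived length at most $3$.

\begin{lemma}\label{l:short}
The set $S$ generates $G$. Every element of the list attached to $M$ has word length at most $16d\,M^{4/d}$.
\end{lemma}

\begin{proof}
The element $(e_p,0)$ is the conjugate of $x$ by $p\in\Z^d$, so it is a product of at most $2\|p\|_1+1$ elements of $S$. The commutator of $x$ and $(e_{p_j},0)$ equals
\[\beta(e_0,e_{p_j})-\beta(e_{p_j},e_0)=\kappa(p_j)-\kappa(-p_j)=c_j .\]
So $c_j$ is a product of at most $4\|p_j\|_1+4\le8\|p_j\|_1$ elements of $S$. The bound on word lengths follows from \eqref{eq:norm} and $j\le M^4$. The subgroup generated by $S$ contains $C$, every $(e_p,0)$ and $\Z^d$, so it is all of $G$.
\end{proof}

\subsection{Proof of Theorem B}
Let $M\ge M_0$, and let $\mcP_1,\dots,\mcP_M$ be bounded partitions of $G$. Consider the summand $\Z^M$ of $C$, as a subgroup of $G$.

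If $a,b\in\Z^M$ lie in the same piece of one of the partitions, then $b-a$ belongs to a fixed ball of $G$, which is a finite set. So there is $r>0$ such that $\|b-a\|_\infty<r$ for all such $a,b$. For $a\in\Z^M$, define
\[f_n(a)=\begin{cases}1&\text{if the piece of $\mcP_n$ containing $a$ contains some $b\in\Z^M$ with $b_n\ge0$,}\\0&\text{otherwise.}\end{cases}\]
Then $f_n(a)=1$ when $a_n\ge0$, and $f_n(a)=0$ when $a_n\le-r$. So $f_1,\dots,f_M$ is a system of walls. Note also that two points at which $f_n$ takes different values lie in different pieces of $\mcP_n$.

Proposition \ref{p:walls} provides $a\in\Z^M$ and a vector $v_j$ from the list attached to $M$ such that $a$ and $a+v_j$ lie in different pieces of $\mcP_n$ for at least $\sqrt M/4800$ values of $n$. By Lemma \ref{l:short}, these two points are joined by a path of length at most $16d\,M^{4/d}$ in the Cayley graph. Each of those partitions cuts at least one edge of the path. Hence some edge is cut by at least
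\[\frac{M^{\frac12-\frac4d}}{76800\,d}\]
of the partitions.

For $M<M_0$, it is enough to note that a bounded partition of the infinite connected graph $G$ cuts at least one edge, and to decrease the constant. \qed

\section{The obstruction to orbit equivalence}

We keep the group $G$ and the generating set $S$ of the previous section. Since $d\ge9$, the exponent $\frac12-\frac4d$ is positive. By Theorem B, every infinite sequence of bounded partitions of $G$ has infinite overlap. Combining this with Section \ref{s:cocycles} gives a statement about arbitrary filtrations.

\begin{theorem}\label{t:filtrations}
Let $G$ act freely on $X$, and let $(R_N)$ be a filtration of an equivalence relation containing $R_G$. Then all the sets $D_k$ are nonempty, and for some $s\in S$ the level function $\ell_s$ is not piecewise continuous.
\end{theorem}

\begin{proof}
If some $D_k$ were empty, Proposition \ref{p:partitions} would give an infinite sequence of bounded partitions of $G$ with finite overlap. We have just seen that there is no such sequence.

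If every $\ell_s$ were piecewise continuous, then so would be $\ell$, because $S$ is finite and the sets $X\times\{s\}$ are clopen in $E$. Lemma \ref{l:derivation} would then show that some $D_k$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem A]
After conjugating the action by $h$, we may assume that $h$ is the identity. Suppose that every $s\in S$ is piecewise in $\Lambda$. Then $R_G\subseteq R_\Lambda$. For the filtration of $R_\Lambda$ given by Lemma \ref{l:filtration}, every $\ell_s$ is piecewise continuous. This contradicts Theorem \ref{t:filtrations}.
\end{proof}

\begin{proof}[Proof of Corollary C]
Glasner and Liu \cite{GL} proved that, for every minimal action of a countably infinite amenable group on $X$, there is a minimal homeomorphism of $X$ with the same invariant probability measures. This is the first assertion.

Suppose that $h$ is an orbit equivalence from a free action of $\Gamma$ to a minimal homeomorphism $\varphi$. The restriction of the action to $G$ is free. By Theorem A, there is $s\in S$ such that $hsh^{-1}$ is not piecewise in $\langle\varphi\rangle$. In other words, the cocycle $n\colon X\to\Z$ defined by $h(sx)=\varphi^{n(x)}(h(x))$ is not piecewise continuous.
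\end{proof}

The corollary is not vacuous. Every countably infinite group acts freely on $X$ by \cite{HM}, and any minimal closed invariant subset of such an action is again a Cantor space.

\begin{remark}
Theorem B involves no topology or measurability, so it applies to each orbit of any free action of $G$. Let $(F_n)$ be a sequence of subrelations of the orbit relation, each with classes of uniformly bounded diameter. Then there is no uniform bound on the number of $n$ for which a point $x$ and a neighbour $sx$ fail to be $F_n$-equivalent. A proof of hyperfiniteness for $G$ by means of such a sequence must therefore make this number finite at every point while leaving it unbounded.
\end{remark}

\begin{remark}
By compactness, Theorem \ref{t:filtrations} shows that $\bigcap_kD_k\ne\emptyset$. The derivation can be continued through the countable ordinals, and by the Baire category theorem it ends with the empty set for any filtration. Our estimate proves that it is still nonempty at stage $\omega$. To refute the classification theorem for a free action of an amenable group along these lines, one would have to show that it cannot end at any countable stage. We have not been able to do this.
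\end{remark}

\end{document}
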